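\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}

\title{Branching random walk and the Burnside process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Burnside process on words of length $n$ in $k$ letters samples Bose--Einstein configurations. Diaconis and Zhong found its rate of convergence from a constant word when $k=2$. We find the mixing time up to an additive constant for all $n$ and $k$. When $k\le n$ it is $e\log k-(e+\frac32)\log\log k+O(1)$, and the limit profile is given by the extreme particle of a branching random walk. We also treat the worst starting word and prove cutoff however $k$ grows with $n$.
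\end{abstract}

\section{Introduction}

Markov chains that move many coordinates at once often converge in very few steps, and it is hard to say how few. Sometimes an explicit diagonalization settles the matter. This paper treats an example where, over much of the range of parameters, the answer depends instead on the lifetime of one exceptionally large cluster. We first state the results. Background and earlier work are in Section \ref{s:back}.

\subsection{The Burnside process}

Let the symmetric group $S_n$ act on $[k]^n$ by permuting coordinates, where $n,k\ge2$. We call the elements of $[k]$ letters or colors. One step of the Burnside process goes as follows.
\begin{itemize}
\item Given the word $x$, take a uniform permutation among those fixing $x$.
\item Give each of its cycles an independent uniform color. This is the new word.
\end{itemize}
Write $K$ for the transition matrix and $\pi$ for the stationary distribution. The orbit of a word is its vector of letter counts. The orbits form a Markov chain of their own, with uniform stationary distribution.

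Let $D_l(x)=\|K_x^l-\pi\|$ be the total variation distance after $l$ steps, and let $\bar D_l(x)$ be the corresponding distance for the orbit chain. Put $x_0=(1,\dots,1)$. Define
\[
t_0(\varepsilon)\le t_{\rm orb}(\varepsilon)\le t_{\rm mix}(\varepsilon)
\]
as the first times at which $D_l(x_0)$, $\max_x\bar D_l(x)$ and $\max_xD_l(x)$ are at most $\varepsilon$.

For $k=2$, Diaconis and Zhong \cite{DZ} proved that $\frac14\,4^{-l}\le D_l(x_0)\le4\cdot4^{-l}$. For $k$ a power of $n$, Feng and Paguyo \cite{FP1} proved that $t_{\rm orb}$ and $t_{\rm mix}$ have order $\log n$. Our first result covers every $n$ and $k$. Set
\begin{gather*}
\tau(y)=e\log y-\tfrac32\log\log(y+2),\qquad h=\frac{\log k}{\log(1+k/n)},\\
T=\max\Big\{\tau(n/h),\ \log_2\big(\min(n,k)\min(n,\sqrt k)\big)\Big\}.
\end{gather*}
The number $h$ is the scale of the largest letter count under $\pi$.

\begin{theorem}\label{T1}
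For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that, for all $n,k\ge2$,
\[
T-C_\varepsilon\le t_0(\varepsilon)\le t_{\rm orb}(\varepsilon)\le T+C_\varepsilon .
\]
In particular, for $k\le n$ both times equal $e\log k-(e+\frac32)\log\log k+O_\varepsilon(1)$.
\end{theorem}

The first term of $T$ is the time for the largest surviving piece of the original color class to shrink to size $h$. The second is the time for the excess of agreeing pairs to be lost in the noise. When $k\le n^{1+o(1)}$ we can also find the shape of the cutoff.

\begin{theorem}\label{T2}
Suppose that $k\to\infty$, $k\le n^{1+o(1)}$ and $l-\tau(n/h)\to c\in\mathbb R$. Then
\[
D_l(x_0)\longrightarrow 1-\E\exp\big(-We^{-c-3/2}\big),
\]
where $W$ is the positive random variable in \eqref{brw}.
\end{theorem}

The same method gives the exponential rate for each fixed $k$.

\begin{proposition}\label{rate}
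Let $\lambda=\frac{k-1}{2k}$. For all $n,k\ge2$ and $l\ge1$, we have $\frac13\lambda^l\le D_l(x_0)\le60k^2\lambda^l$.
\end{proposition}

\subsection{The worst starting state}

A word remembers which of its coordinates started out equal, so it can mix more slowly than its orbit. Set
\[
h_*=\frac{\log k}{\log(2+k/n)}+\sqrt{\frac nk\log k},\qquad
T_*=\max\Big\{\tau(n/h_*),\ \log_2\big(n\min(n,\sqrt k)\big)\Big\}.
\]

\begin{theorem}\label{T3}
For each $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that, for all $n,k\ge2$,
\[
T_*-C_\varepsilon(1+k^{-1/3}\log n)\le t_{\rm mix}(\varepsilon)\le T_*+C_\varepsilon .
\]
\end{theorem}

So there is cutoff at $T_*$ whenever $n,k\to\infty$, with a bounded window once $k\ge(\log n)^3$. Cutoff for fixed $k$ is a theorem of Crane and Lalley \cite{CL}. Together these give cutoff for \emph{every} sequence $k(n)\ge2$.

For $k=n^\kappa$ the leading constants are as follows. Here $\kappa_1=\frac{2-e\log2}{e\log2-1}\approx0.131$ and $\kappa_2=2e\log2-2\approx1.768$.
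\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
\kappa&(0,\kappa_1]&[\kappa_1,1]&[1,\kappa_2]&[\kappa_2,2]&[2,\infty)\\ \hline
t_{\rm orb}/\log n&e\kappa&e\kappa&e&\frac{2+\kappa}{\log4}&\frac2{\log2}\\
t_{\rm mix}/\log n&\frac{2+\kappa}{\log4}&\frac{e(1+\kappa)}2&e&\frac{2+\kappa}{\log4}&\frac2{\log2}
\end{array}
\]

Section \ref{s:back} describes the chain through a product of random matrices. Section \ref{s:prod} compares this product with a branching random walk and then reverses time. The reversal turns the problem into a comparison of two product measures, which is carried out in Section \ref{s:mix}. Theorems \ref{T1} and \ref{T3} are proved in Section \ref{s:proof}, and Theorem \ref{T2} in Section \ref{s:profile}.

\section{Background}\label{s:back}

\subsection{The Burnside process on words}

The Burnside process is due to Jerrum \cite{J}. On $[k]^n$, a coupling of Aldous \cite{AF} gives $D_l(x)\le n(1-1/k)^l$. Diaconis \cite{D} showed that $t_0$ is bounded for fixed $k$, and conjectured mixing in order $\log n$ steps when $k$ is of order $n$. The case $k=2$ was diagonalized on orbits in \cite{DZ}, and on words by Diaconis, Lin and Ram \cite{DLR}. For fixed $k$ the cutoff of \cite{CL} has a Gaussian profile with window $\sqrt{\log n}$. This is due to Nestoridi and Sly for $k=2$ (see \cite{DLR}) and to Feng and Paguyo \cite{FP2} in general. In particular, $t_{\rm mix}$ cannot have a bounded window for fixed $k$.

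The closest earlier work is \cite{FP1}. It identifies $\lambda$ as the second eigenvalue and proves
\[
1-\frac{l+\log3}{\log\min(n,k)}\le\max_xD_l(x)\le\frac n2\sqrt{2k}\,\lambda^{l/2},
\]
which settles the conjecture of Diaconis. For $k=n$ this puts $t_{\rm mix}(\varepsilon)$ between about $(1-\varepsilon)\log n$ and $3\log_2n$. It leaves open the constant and the existence of a cutoff.

The extreme speed of a branching random walk also locates the cutoff for Kac's walk on the sphere, as shown by Jain and Mizgerd \cite{JM}. Other borrowed ideas are credited where they are used.

\subsection{Stick-breaking and random matrices}

Break a unit stick into pieces $P_1=V_1$, $P_2=(1-V_1)V_2,\dots$, where the $V_i$ are independent and uniform on $[0,1]$. Then $\E\sum_mP_m^s=1/s$. Throwing the points of a finite set independently on the stick groups them like the cycles of a uniform permutation \cite{Pit}.

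Give each color $i$ its own stick $(P_{im})_m$, and give each piece an independent uniform color $c_{im}$. The stochastic matrix
\[
S(i,j)=\sum_mP_{im}\one\{c_{im}=j\}
\]
has independent Dirichlet$(\frac1k,\dots,\frac1k)$ rows \cite{Set}. Let $S_1,S_2,\dots$ be independent copies of $S$. Let $q_0$ be independent of them and uniform on the simplex. Put
\[
p_t^a=\delta_aS_1\cdots S_t,\qquad q_t=q_0S_1\cdots S_t,\qquad d_t^a=p_t^a-q_t .
\]
Given the matrices, the coordinates of the chain move independently:
\begin{equation}\label{paint}
K^t(x,y)=\E\prod_ip_t^{x_i}(y_i),\qquad\pi(y)=\E\prod_iq_t(y_i).
\end{equation}
This is the cut-and-paste description of \cite{CL,FP1}. Each $q_t$ is uniform on the simplex (see Lemma \ref{reverse}).

By \eqref{paint}, $D_t(x)$ depends only on the letter counts of $x$, and it cannot increase when letters are deleted from $x$. Also $\bar D_t(x)\le D_t(x)$, with equality at $x_0$. Both distances are nonincreasing in $t$.

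\subsection{Branching random walk}\label{s:brw}

Break a unit stick, break each piece in the same way, and continue. This gives a tree in which the vertex $v$ has mass $m_v$ and generation $|v|$, with $\E\sum_{|v|=t}m_v^s=s^{-t}$. Put
\[
M_t=\max_{|v|=t}m_v,\qquad b_t=e^{-t/e}(t+1)^{-3/(2e)} .
\]
Addario-Berry and Ford \cite{ABF} showed that $M_t$ has order $b_t$. We need two finer results.

Let $V$ be a non-lattice supercritical branching random walk with no extinction, possibly with infinitely many children. With sums taken over the first generation, assume that
\[
\E\sum e^{-V}=1,\qquad\E\sum Ve^{-V}=0,\qquad\E\sum V^2e^{-V}<\infty,
\]
and that $\sum(1+V_+)e^{-V}$ is bounded. Then the following hold.
\begin{itemize}
\item (A\"id\'ekon \cite[Theorem 1.1]{Aid}) $\P(\min_{|v|=t}V(v)\ge\frac32\log t+x)\to\E\exp(-We^x)$ for every real $x$. Here $W\in(0,\infty)$ is a constant multiple of $\lim_t\sum_{|v|=t}V(v)e^{-V(v)}$.
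\item (Madaule \cite[Proposition 2.1]{Mad}) For $\beta>1$, $t>1$ and $x\ge1$,
\[
\P\Big(t^{3\beta/2}\sum_{|v|=t}e^{-\beta V(v)}\ge e^{\beta x}\Big)\le C_\beta(1+x)e^{-x}.
\]
\end{itemize}
The walk $V(v)=-e\log m_v-|v|$ satisfies the hypotheses, because $\E\sum P_m^s=1/s$ and $\sum P_m=1$. Taking $\beta=3/e$ and using $e>2$, we get
\begin{equation}\label{brw}
\P(M_t\le yb_t)\to\E\exp(-Wy^{-e})\quad(y>0),\qquad
\E\Big(\sum_{|v|=t}m_v^3\Big)^{2/3}\le Cb_t^2 .
\end{equation}
In particular, the family $(b_t/M_t)_{t\ge0}$ is tight.

\subsection{Conventions}

The letters $C,c$ denote positive absolute constants, and $\|\cdot\|_s$ is the $\ell^s$ norm. To prove bounds that are uniform in $n$ and $k$, we argue along arbitrary sequences $(n,k,l)$ and pass to subsequences freely. Neither $n$ nor $k$ is assumed to diverge unless this is stated. The symbols $O_P,o_P$ have their usual meaning, and ``whp'' means with probability tending to one.

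The following facts come directly from the definitions.
\begin{itemize}
\item Always $1\le h\le n$, $h\ge\frac nk\log k$ and $h_*\le2n$.
\item If $n\ge k$, then $h\asymp\frac nk\log k$ and $T=\tau(n/h)+O(1)$.
\item If $n\le k$, then $h_*\asymp h$ and $T_*=T+O(1)$.
\end{itemize}
Finally,
\begin{equation}\label{tau}
e\log(yb_t)=\tau(y)-t+\frac32\log\frac{\log(y+2)}{t+1}.
\end{equation}
So for $y\ge\frac12$ we have $yb_t\to0$ if $t-\tau(y)\to\infty$, and $yb_t\to\infty$ if $t-\tau(y)\to-\infty$.

\section{Products of Dirichlet matrices}\label{s:prod}

\subsection{Large pieces and dust}

We begin with second moments.

\begin{lemma}\label{second}
For $v,w\in\mathbb R^k$,
\[
\E\langle vS,wS\rangle=\lambda\langle v,w\rangle+\frac1k\sum_iv_i\sum_iw_i,\qquad
\sd\langle vS,wS\rangle\le4\|v\|_4\|w\|_4 .
\]
\end{lemma}

\begin{proof}
For a piece $f=(i,m)$ put $x_f=v_iP_{im}$. Then
\[
\|vS\|_2^2=\frac1k\Big(\sum_iv_i\Big)^2+\Big(1-\frac1k\Big)\sum_fx_f^2+\sum_{f\ne g}x_fx_g\Big(\one\{c_f=c_g\}-\frac1k\Big).
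\]
The middle term has mean $\lambda\|v\|_2^2$ and variance at most $\|v\|_4^4$. Given the sticks, the summands of the last term are centered, and they are uncorrelated for distinct unordered pairs. So that term has variance at most $2\|v\|_2^4/k\le2\|v\|_4^4$. Hence $\sd\|vS\|_2^2\le\sqrt3\|v\|_4^2$. Now scale $v$ and $w$ to have equal $\ell^4$ norms and polarize.
\end{proof}

It follows that $\E\|d_t^a\|_2^2\le\lambda^t\le2^{-t}$. It also follows that two coordinates started at $a$ and $a'$ agree at time $t$ with probability
\begin{equation}\label{pair}
\E\langle p_t^a,p_t^{a'}\rangle=\frac2{k+1}+\lambda^t\Big(\one\{a=a'\}-\frac2{k+1}\Big).
\end{equation}

Pieces that receive the same color are afterwards broken together, so $p_t^a$ is not a branching random walk. To get around this we follow only the heaviest piece of each color. Let $d_t=d_0S_1\cdots S_t$, in one of two cases:
\[
\text{(I)}\quad d_0=\delta_1-q_0,\qquad\qquad\text{(II)}\quad d_0=\delta_1-\delta_2 .
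\]
Take a root of color $1$ and sign $+$. In case (II) add a root of color $2$ and sign $-$. Grow independent trees from the roots as in Section \ref{s:brw}, with $M_t$ referring to the first tree. Descendants inherit the sign and get independent uniform colors. Call the roots \emph{active}, and pass from generation $r$ to $r+1$ as follows.
\begin{itemize}
\item If generation $r$ has an active vertex of color $i$, build row $i$ of $S_{r+1}$ from its stick and its children's colors. Build the other rows from fresh randomness.
\item Among the children of active vertices, make the heaviest one of each color active.
\end{itemize}
The $S_r$ are independent with the correct law. Let $A_t(j)$ be the signed mass of the active vertex of color $j$ in generation $t$, or $0$ if there is none. Put $B_t=d_t-A_t$. In case (I), $\|A_t\|_\infty\le M_t$.

\begin{lemma}\label{dust}
In both cases,
\[
\E\|A_t\|_3^2\le Cb_t^2,\qquad\E\|B_t\|_3^2\le Ck^{-1/3}2^{-t},\qquad\E\|B_t\|_4^2\le Ck^{-1/2}2^{-t}\log k .
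\]
If $k\to\infty$ and $t\le12\log k$, then whp some color $j$ has $A_t(j)=M_t\le p_t^1(j)$.
\end{lemma}

\begin{proof}
The first bound is \eqref{brw}. For the next two, condition on everything up to time $r$. For a piece $f=(i,m)$ of $S_{r+1}$ put
\[
\alpha_f=|A_r(i)|P_{im},\qquad\beta_f=|B_r(i)|P_{im},\qquad\gamma_f=\alpha_f+\beta_f .
\]
Fix $j$ and let $f,g$ range over the pieces of color $j$. Then $|B_{r+1}(j)|\le\sum\beta_f+\Theta$, where $\Theta=\sum\alpha_f-\max\alpha_f$. For every $f$ we have $\Theta\le\sum_{g\ne f}\alpha_g$. Therefore
\[
\Theta^2\le\sum_{f\ne g}\alpha_f\alpha_g,\qquad
\Theta\sum_f\beta_f\le\sum_{f\ne g}\beta_f\alpha_g .
\]
Also $(\sum\beta_f)^2\le\max\beta_f^2+2\sum_{f\ne g}\beta_f\beta_g$. Together these give
\[
B_{r+1}(j)^2\le\max_f\beta_f^2+2Y_j,\qquad Y_j=\sum_{f\ne g}\gamma_f\gamma_g .
\]

Let $N_r=\big\||A_r|+|B_r|\big\|_2^2$. Given the sticks, the variables $\gamma_f\one\{c_f=j\}$, with $f$ now any piece, are independent. Let $\mu$ be the sum of their means and $\nu$ the sum of their second moments. Both $\mu^2$ and $\nu$ are at most $N_r/k$, so
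\[
\E[Y_j^2\mid\text{sticks}]\le2\nu^2+4\nu\mu^2+\mu^4\le7N_r^2/k^2 .
\]
For $2\le s\le4$, the triangle inequality in $\ell^{s/2}$ gives
\[
\|B_{r+1}\|_s^2\le\Big(\sum_{\text{all }f}\beta_f^s\Big)^{2/s}+2k^{2/s-1/2}\|Y\|_2 .
\]
By Jensen's inequality,
\begin{equation}\label{onestep}
\E\|B_{r+1}\|_s^2\le s^{-2/s}\,\E\|B_r\|_s^2+6k^{2/s-1}\E N_r .
\end{equation}
Now $\E N_r\le\E(2\|A_r\|_2+\|d_r\|_2)^2\le C2^{-r}$ and $\E\|B_0\|_s^2\le Ck^{2/s-2}$. For $3\le s<4$ we have $1-2s^{-2/s}\ge c(4-s)$. Iterating,
\[
\E\|B_t\|_s^2\le\frac{C}{4-s}\,k^{2/s-1}2^{-t}.
\]
Take $s=3$, and then $s=4-1/\log(8k)$ together with $\|\cdot\|_4\le\|\cdot\|_s$.

For the last claim, let $v$ be the heaviest vertex of generation $t$ in the first tree. If $v$ is active and has color $j$, then $p_t^1(j)\ge m_v$ by induction along its ancestors. So it is enough to show that $v$ is active whp.

By tightness, $m_v\ge b_t/\log k$ whp. Put $\theta_r=k^{-1/3}e^{-r/e}$. Consider the vertices of generation $t$ with mass at least $b_t/\log k$ whose ancestor in generation $r$ has mass below $\theta_r$. Their expected number in the first tree is at most
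\[
\Big(\frac{\log k}{b_t}\Big)^3\theta_r^{3-e}e^{-r}3^{-(t-r)}
\le(\log k)^Ck^{-(3-e)/3}\Big(\frac{e^{3/e}}3\Big)^{t-r}.
\]
Here $(3-e)/3>0.093$ and $0<12(3/e-\log3)<0.061$. Summing over $r$, we see that whp the ancestor of $v$ in each generation $r$ has mass at least $\theta_r$.

If $v$ is nevertheless inactive, then for some $r$ this ancestor shares its color with another vertex of generation $r$ of mass at least $\theta_r$. The expected number of vertices that heavy is at most $2\theta_r^{-e}e^{-r}=2k^{e/3}$. Colors are independent of masses, so this has probability at most $2tk^{e/3-1}\to0$.
\end{proof}

The lower bounds will use the fact that the $\ell^2$ norm does not decay much faster than its second moment suggests.

\begin{lemma}\label{lower2}
Let $\sum_iv_i=0$ and $\|v\|_2=1$. Then
\[
\E\log_+\frac{2^{-t}}{\|vS_1\cdots S_t\|_2^2}\le C(1+tk^{-1/3}).
\]
\end{lemma}

\begin{proof}
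Write $v^{(t)}=vS_1\cdots S_t$. By Lemma \ref{second}, $X_t=\lambda^{-t}\|v^{(t)}\|_2^2$ is a martingale with $\sd X_1\le16\|v\|_4^2$ and $\E X_t^2\le C^t$. Since $(2\lambda)^{-t}\le e^{2t/k}$, it suffices to bound $\E\log_+(1/X_t)$.

\emph{One step.} We claim that $\P(X_1\le\delta)\le C\delta^{1/16}$ for $\delta<\frac12$. If $\|v\|_\infty\le\delta^{1/4}$, this follows from Chebyshev's inequality. Otherwise choose $i$ with $|v_i|>\delta^{1/4}$ and condition on the other rows. The event then confines row $i$ to a ball of radius $\delta^{1/4}$.

Let $\zeta,\zeta'$ be independent copies of that row, and sample a color $J$ from $\zeta$. Then $\zeta_J$ is Beta$(1+\frac1k,1-\frac1k)$ and independent of $(J,\zeta')$. Its density is at most $(1-x)^{-1/2}$. So both copies lie in the ball with probability at most $\P(|\zeta_J-\zeta'_J|\le2\delta^{1/4})\le C\delta^{1/8}$. This proves the claim.

Thus $\E\log_+^2(1/X_1)\le C$. By Cauchy--Schwarz,
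\begin{equation}\label{loss}
\E\log_+(1/X_1)\le2\E|X_1-1|+C\,\P(X_1<\tfrac12)^{1/2}\le C\|v\|_3^2 .
\end{equation}
This already proves the lemma for bounded $k$.

\emph{Many steps.} The proof of \eqref{onestep} applies with $A_r=0$ and $B_r=v^{(r)}$. For $r\le k$ it gives
\[
a_r:=\lambda^{-r}\E\|v^{(r)}\|_3^2\le C(0.97^r+k^{-1/3}).
\]
Also $\E|X_{r+1}-X_r|\le Ca_r$. Choose constants $r_0$ and $c$ so that $\sum_{r_0\le r<L}\E|X_{r+1}-X_r|\le\frac14$, where $L=\lfloor ck^{1/3}\rfloor$. We may assume $L>r_0$.

Let $\sigma$ be the minimum of $L$ and the first time that $X_r<\frac12$. Then
\[
1=\E X_\sigma\le\tfrac12+\E[X_L;\sigma=L]\le\tfrac34+(\E X_{r_0}^2)^{1/2}\,\P(\sigma=L)^{1/2}.
\]
Hence $\E\sigma\ge c'L$ for a constant $c'>0$. By \eqref{loss},
\[
\E\sum_{r<\sigma}\log_+(X_r/X_{r+1})\le C\sum_{r<L}a_r\le C .
\]
At time $\sigma$, normalize the vector and start a new round. The rounds that start before time $t$ have total length at most $t+L$, so their expected number is at most $(t+L)/(c'L)$. Each adds at most $C$, in conditional expectation, to $\sum_r\log_+(X_r/X_{r+1})$.
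\end{proof}

\subsection{Reversing time}

The difference $p_t^a-q_t$ is correlated with $q_t$. The ratio $p_t^a/q_t$, up to a scalar, is independent of $q_t$. This comes from the reversibility of Dirichlet matrices, for which see Le Jan and Lemaire \cite{LL} and Sabot \cite{Sab}.

\begin{lemma}\label{reverse}
Fix $t\ge0$. There are nonnegative random vectors $u^a\in\mathbb R^k$, $a\in[k]$, each with average entry $1$, and a copy $R$ of $S$, with the following properties.
\begin{enumerate}
\item[(a)] $q_t$ is uniform and independent of $(u^a)_a$, and $p_t^a(j)\propto q_t(j)u_j^a$.
\item[(b)] $q_{t+1}$, $R$ and $(u^a)_a$ are independent, and $p_{t+1}^a(j)\propto q_{t+1}(j)U_j^a$, where $U^a=Ru^a$.
\item[(c)] The vectors $\phi^a=u^a-1$ satisfy $\E\|\phi^a\|_2^2\le3k^2\lambda^t$ and
\[
\E\|\phi^a\|_3^2\le C(k^2b_t^2+k^{5/3}2^{-t}),\qquad
\E\|\phi^a\|_4^2\le C(k^2b_t^2+k^{3/2}2^{-t}\log k).
\]
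\end{enumerate}
\end{lemma}

\begin{proof}
Take a $k\times k$ array of independent Gamma$(1/k)$ variables. Its normalized row sums $q$ and its normalized rows $S$ are independent, and $q$ is uniform. The columns give a pair $(q',R)$ with the same law. Moreover $q'=qS$ and $q(i)S(i,j)=q'(j)R(j,i)$.

So define $R_r$ by $q_{r-1}(i)S_r(i,j)=q_r(j)R_r(j,i)$. By induction, $q_r,R_1,\dots,R_r$ are independent, $q_r$ is uniform, and each $R_i$ is a copy of $S$. Multiplying along paths gives
\[
q_0(a)\,p_r^a(j)=q_r(j)\,(R_r\cdots R_1)(j,a).
\]
Let $u^a$ be column $a$ of $R_t\cdots R_1$, scaled to have average $1$, and let $R=R_{t+1}$. This proves (a) and (b).

For (c), drop the indices $a,t$ and put $z=\langle q,u\rangle$. Then $zd(j)=q(j)(u_j-z)$. Since $\E q(i)q(j)=(1+\delta_{ij})/(k(k+1))$, we get
\[
\E[zd\mid u]=\frac{\phi}{k+1},\qquad\E[z^2\mid u]\le\frac{2k}{k+1}.
\]
By Cauchy--Schwarz, $\E\|\phi\|_s^2\le3k^2\E\|d\|_s^2$ for every $s\ge1$. Now apply Lemmas \ref{second} and \ref{dust}.
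\end{proof}

Given $(u^a)_a$, the rows $U_j=(U_j^a)_a$ are independent and identically distributed, with mean $1$. For any convex function $F$, Jensen's inequality gives
\begin{equation}\label{jensen}
k\,\E[F(U_1)\mid u]\le\sum_jF(u_j).
\end{equation}
Write $q_{t+1}(j)=G_j/(kZ)$, where the $G_j$ are independent standard exponentials, independent of $(u,R)$, and $Z$ is their average. Then $Z$ is independent of $(q_{t+1},U)$, and $\E Z^{-1}\le2$. Put $Z_a=\frac1k\sum_jG_jU_j^a$. By Lemma \ref{reverse} and \eqref{jensen},
\begin{equation}\label{Z}
p_{t+1}^a(j)=\frac{G_jU_j^a}{kZ_a},\qquad\E(Z_a-Z)^2\le6\cdot2^{-t}.
\end{equation}

\section{Mixtures of geometric distributions}\label{s:mix}

We now compare Poisson samples having intensities $G_jU_j^a$ with samples having intensities $G_j$. The first order term cancels because $\E U_j=1$. This cancellation is familiar from lower bounds for testing uniformity \cite{Pan}. The work lies in the rare large values of $U_j$.

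Fix $\rho>0$ and a probability vector $(w_a)$. For a vector $u=(u^a)_a$ write $\bar u=\sum w_au^a$ and $|u|^2=\sum w_a(u^a)^2$. For positive $u$, let $P_u$ be the law of counts which, given a standard exponential $G$, are independent Poisson$(\rho w_aGu^a)$.

Equivalently, take a geometric number $N$ of marks, with $P_u(N\ge m)=(1+\frac1{\rho\bar u})^{-m}$. The marks $a_1,\dots,a_N$ are independent with law $w_au^a/\bar u$. The density of $P_u$ with respect to $P_1$ is
\[
L_u=\Big(\frac{1+\rho}{1+\rho\bar u}\Big)^{N+1}\prod_{i=1}^Nu^{a_i}.
\]
With $\phi=u-1$, put
\[
\psi_\phi=\sum_{i=1}^N\phi^{a_i}-\frac{(N+1)\rho\bar\phi}{1+\rho},\qquad
\sigma^2=\rho|\phi|^2-\frac{\rho^2\bar\phi^2}{1+\rho}.
\]
The mean and variance of $N$ give $\E_1\psi_\phi=0$ and $\E_1\psi_\phi^2=\E_u\psi_\phi=\sigma^2$. Summing a geometric series gives $\E_1L_u^2=1/(1-\sigma^2)$ for $\sigma<1$. So, in $L^2(P_1)$,
\begin{equation}\label{quad}
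\|L_u-1-\psi_\phi\|_2=\frac{\sigma^2}{\sqrt{1-\sigma^2}}\le2\sigma^2\qquad\text{if }\sigma\le\tfrac12 .
\end{equation}

In the next three lemmas the array $(u_j^a)$ of Lemma \ref{reverse} is held fixed, and $U=Ru$. Given $U$, draw $Y_j$ independently from $P_{U_j}$. Let $\Delta$ be the total variation distance between the law of $(Y_1,\dots,Y_k)$ and $P_1^{\otimes k}$.

\begin{lemma}\label{product}
For each vector $u$ choose an event $E_u$, and put $f(u)=\|L_u\one_{E_u^c}-1-\psi_{u-1}\|_2$. Then
\[
\Delta\le\P(Y_j\in E_{U_j}\text{ for some }j)+\sqrt k\,\E f(U_1).
\]
\end{lemma}

\begin{proof}
Let $g$ be the average of $L_{U_1}\one_{E_{U_1}^c}$ over $U_1$. Since $\psi_\phi$ is linear in $\phi$, the average of $\psi_{U_1-1}$ is zero. So $v=\Var_1g\le(\E f(U_1))^2$. We may assume $kv\le1$.

The density of $(Y_j)$ is at least $F=\prod_jg(y_j)$. Under $P_1^{\otimes k}$ we therefore have $\Delta\le\E(1-F)_+\le1-\E F+\frac12\sd F$. Here $1-\E F$ is the probability in the statement, and $\Var F\le(1+v)^k-1\le2kv$.
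\end{proof}

First suppose there is only one kind of mark. Then $Y_j$ is a single count $N_j$, the array is a single column $1+\phi$, and $\sigma\le|u-1|$ in \eqref{quad}.

\begin{lemma}\label{onecol}
With one kind of mark, $\Delta\le5\|\phi\|_2^2$. Further, let $0<\eta\le\frac12$, and let $\mathcal B$ be the event that some $j$ has $U_j>\frac32$ and $(1+1/\rho)^{N_j}>k^{1-\eta}$. Then
\[
\Delta\le\P(\mathcal B)+C\big(k^{-1/2}\|\phi\|_2^2+k^{-\eta/2}\|\phi\|_4^4\big),\qquad
\P(\mathcal B)\le\frac{C\|\phi\|_4^4}{(\log k)^4}.
\]
\end{lemma}

\begin{proof}
The $L^1$ norm of $L_u-1-\psi_{u-1}$ is at most $10(u-1)^2$. Indeed, use \eqref{quad} if $|u-1|\le\frac12$, and the bound $2+|u-1|$ otherwise. Averaging over $U_j$, adding over $j$ and using \eqref{jensen} gives the first claim.

For the second, take $E_u=\{(1+1/\rho)^N>k^{1-\eta}\}$ if $u>\frac32$. Take $E_u$ to be the whole space if $u<\frac14k^{-1/2}$, and empty otherwise. We have $L_u\le(1+1/\rho)^N$ for $u\ge1$ and $L_u\le1/u$ for $u\le1$. So if $|u-1|>\frac12$, then $L_u\le4k^{1-\eta}$ off $E_u$. Hence, for all $u$,
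\[
f(u)\le2(u-1)^2+Ck^{(1-\eta)/2}(u-1)^4 .
\]
For $u>\frac32$, concavity gives $\log(1+\frac1{\rho u})\ge\frac1u\log(1+\frac1\rho)$. So
\[
P_u(E_u)\le k^{-1/(2u)}\le C(u-1)^4/(\log k)^4 .
\]

By Lemma \ref{product} and \eqref{jensen}, it remains to bound the chance that some $U_j$ is below $\frac14k^{-1/2}$. Let $\beta$ be the fraction of indices $i$ with $u_i<\frac12$, so that $k\beta\le16\|\phi\|_4^4$. If $\beta=0$ the chance is zero, and if $\beta>\frac12$ the bound on $\Delta$ is trivial. Otherwise $2U_j$ dominates a Beta$(1-\beta,\beta)$ variable, whose density on $(0,\frac12]$ is at most $2\beta x^{-1/2}$. So the chance is at most $3k\beta k^{-1/4}\le Ck^{-\eta/2}\|\phi\|_4^4$.
\end{proof}

To pass from counts to words, list $N_j$ copies of each letter $j$ in random order and keep the first $n$. Unless $\sum N_j<n$, the result is an independent sample from the probability vector proportional to $(G_jU_j)_j$. So $\Delta$ bounds the distance of such a sample from $\pi$, up to the probabilities that $\sum N_j<n$ under the two laws. These vanish as $\rho\to\infty$.

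\begin{proof}[Proof of Proposition \ref{rate}]
Take $t=l-1$ and let $\rho\to\infty$. Lemmas \ref{onecol} and \ref{reverse} give $D_l(x_0)\le15k^2\lambda^{l-1}\le60k^2\lambda^l$. The lower bound follows from \eqref{pair} with $a=a'$.
\end{proof}

For general marks, put $\xi_j=\sqrt\rho\,|u_j-1|$ and
\[
H=\frac{\log k}{\log(2+1/\rho)}+\sqrt{\rho\log k}.
\]

\begin{lemma}\label{manycol}
We have
\begin{align}
\Delta&\le C\big(k^{-1/2}\|\xi\|_2^2+\rho^{3/2}\|\xi\|_3^3\big)&&\text{if }\rho\le1,\label{sparse}\\
\Delta&\le C\big(k^{-1/2}\|\xi\|_2^2+k^{-1/3}\|\xi\|_3^3+\rho^2H^{-4}\|\xi\|_4^4\big)&&\text{for all }\rho.\label{dense}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{product} and \eqref{jensen}, it is enough to estimate $f(u)$ and $P_u(E_u)$ for a single vector $u=1+\phi$. Write $\xi=\sqrt\rho|\phi|\ge\sigma$. If $\xi\le\frac12$, take $E_u$ empty, so that $f(u)\le2\xi^2$.

From now on $\xi>\frac12$. Put $b=\rho\bar u$ and $y=\rho(1+|\phi|)$, so that $b\le\rho|u|\le y$. If $\rho\le1$, then $y\le3\sqrt\rho\,\xi$ and
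\begin{equation}\label{few}
\|L_u\one\{N=r\}\|_2^2\le2^{r+1}(\rho|u|^2)^r\le2^{r+1}(3\xi)^{2r}.
\end{equation}
The choice $E_u=\{N\ge3\}$ then gives $f(u)\le C\xi^2$ and $P_u(E_u)\le y^3$. This proves \eqref{sparse}.

For \eqref{dense}, take $E_u=\{L_u>k^{1/3}\}$, intersected with $\{N\ge4\}$ when $\rho\le1$. Using \eqref{few} in that case, we get $f(u)\le Ck^{1/6}\xi^3$. It remains to prove
\begin{equation}\label{goal}
P_u(E_u)\le C\rho^2\xi^4/H^4 .
\end{equation}

Put $\ell(x)=\log(1+1/x)$ and $\alpha=\ell(y)/(8+4\ell(\rho))$. Since $y\ge\rho$, we have $\alpha\le\frac14$ and $\alpha\rho\le\frac18$. Now
\[
\E_uL_u^\alpha=\frac{(1+\rho)^\alpha}{(1+b)^{1+\alpha}}\sum_{N\ge0}r^N,\qquad
r=e^{\alpha\ell(\rho)}\,\frac{\sum_aw_a(\rho u^a)^{1+\alpha}}{(1+b)^{1+\alpha}} .
\]
By H\"older's inequality the sum over $a$ is at most $b^{1-\alpha}y^{2\alpha}$. Also $\ell(b)/\ell(y)\ge\max(1,\frac y{1+b})$. So
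\[
\log r\le-(1-\alpha)\ell(b)+\alpha\Big(\ell(\rho)+\frac{2y}{1+b}\Big)\le-\frac{\ell(b)}2 .
\]
Thus $1-r\ge\frac1{2(1+b)}$ and $\E_uL_u^\alpha\le3$. By Markov's inequality,
\begin{equation}\label{tail1}
P_u(E_u)\le3(1+1/y)^{-m},\qquad m=\frac{\log k}{24+12\ell(\rho)} .
\end{equation}

Suppose $\rho\le1$, so that $m\asymp H$. If $m\ge4$, then $(1+1/y)^m\ge(m/(4y))^4$ by Bernoulli's inequality. If $m<4$, use $P_u(N\ge4)\le y^4$. Either way $P_u(E_u)\le3(4y/m)^4$, which gives \eqref{goal}.

Suppose $\rho>1$, so that $m\asymp\log k$. We must bound $P_u(E_u)$ both by $C\xi^4/(\log k)^2$ and by $C\rho^2\xi^4/(\log k)^4$. Given $G$, the likelihood ratio of the Poisson counts has second moment $e^{G\xi^2}$. Also $P_1(E_u)\le k^{-1/3}$. Split according to whether $G>\log k/(6\xi^2)$, and apply Cauchy--Schwarz when it is not. This gives
\begin{equation}\label{tail2}
P_u(E_u)\le k^{-1/(6\xi^2)}+k^{-1/12}\le2k^{-1/(48\xi^2)} .
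\end{equation}
The first bound follows. If $|\phi|\le1$, then $\xi^2\le\sqrt\rho\,\xi$, and \eqref{tail2} gives the second bound too. If $|\phi|>1$, then $1\le y\le2\sqrt\rho\,\xi$, and \eqref{tail1} gives $P_u(E_u)\le3e^{-m/(2y)}\le C(y/m)^4$, as required.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T3}}\label{s:proof}

\subsection{The upper bound in Theorem \ref{T3}}

Suppose $t-T_*\to\infty$. We show that $D_{t+2}(x)\to0$ for arbitrary words $x$.

Suppose first that $k/n^2\to\infty$. By \eqref{pair}, all $n$ letters are distinct whp, both at time $t+2$ and under $\pi$. On this event both laws are uniform, by symmetry of the colors, and we are done. So we may assume $k=O(n^2)$. Then
\begin{equation}\label{late}
nb_t=o(h_*),\qquad n\sqrt k\,2^{-t}\to0 .
\end{equation}

\emph{Poisson starting words.} Fix $\Lambda\ge1$ and put $\rho=2\Lambda n/k$, so that $H\asymp h_*$. In this step constants may depend on $\Lambda$. Let $w$ be any probability vector on $[k]$. Let $x'$ be a word whose letter counts, given $Z$, are independent Poisson$(2\Lambda nw_aZ)$. We claim that
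\begin{equation}\label{pois}
\E D_{t+1}(x')\to0\quad\text{uniformly in }w.
\end{equation}

Consider three tables of conditionally independent Poisson counts, indexed by $(j,a)$, with means
\[
2\Lambda nw_aZ\,p_{t+1}^a(j),\qquad2\Lambda nw_aZ_a\,p_{t+1}^a(j),\qquad2\Lambda nw_aZ\,q_{t+1}(j).
\]
In the first and third tables, the column sums are distributed as the letter counts of $x'$, independently of $(q_{t+1},U)$. Given these sums, the tables count the pairs (final letter, initial letter) under $K^{t+1}_{x'}$ and under $\pi$. By \eqref{paint}, the distance between these two tables is $\E D_{t+1}(x')$.

Poisson vectors with means $\mu,\nu$ are at distance at most $\|\sqrt\mu-\sqrt\nu\|_2$. For the first two tables the square of this bound is at most $2\Lambda n\sum_aw_a(Z_a-Z)^2/Z$. By \eqref{Z} this is $O_P(n2^{-t})=o_P(1)$.

The last two tables have means $\rho w_aG_jU_j^a$ and $\rho w_aG_j$, so their distance is at most $\E\Delta$. By Minkowski's inequality, $\|\xi\|_s^2\le\rho\sum_aw_a\|\phi^a\|_s^2$ for $s\ge2$. Lemma \ref{reverse}(c) and \eqref{late} give, uniformly in $w$,
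\[
\E\|\xi\|_2^2=o(\sqrt k),\qquad\E\|\xi\|_3^2=o(H^2/\rho+k^{1/6}),\qquad\E\|\xi\|_4^2=o(H^2/\rho).
\]
The last estimate uses $H^2/\rho\ge\log k$. If $\rho\le k^{-1/6}$, then $H=O(1)$, and \eqref{sparse} gives $\Delta=o_P(1)$. Otherwise $H^2/\rho=O(k^{1/6}\log^2k)$, and \eqref{dense} gives the same. This proves \eqref{pois}.

\emph{An arbitrary starting word.} Condition on the permutation chosen in the first step from $x$. Say it has $c_r$ cycles of length $r$. Make $2c_r$ tickets of type $r$. Each ticket gets an independent uniform color and carries Poisson$(\Lambda rZ)$ letters of that color. Given the colors, all these letters together form a word $x'$ as in \eqref{pois}.

Call a ticket of type $r$ full if it carries at least $r$ letters. If $Z\ge\Lambda^{-1/2}$, it fails to be full with probability at most $e^{r-r\sqrt\Lambda/2}$. By Markov's inequality, at least half the tickets of every type are full, except with probability at most
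\[
\epsilon(\Lambda)=2\Lambda^{-1/2}+2\sum_{r\ge1}e^{r-r\sqrt\Lambda/2}.
\]
Assign to each cycle its own ticket of matching type, using full tickets when possible and without looking at the colors. Color each cycle by its ticket. The resulting word $X_1$ has the law of the first step. Except with probability $\epsilon(\Lambda)$, it has no more copies of any letter than $x'$ has. Therefore
\[
D_{t+2}(x)\le\E D_{t+1}(X_1)\le\epsilon(\Lambda)+\E D_{t+1}(x')=\epsilon(\Lambda)+o(1).
\]
Now let $\Lambda\to\infty$.\qed

\subsection{The upper bound in Theorem \ref{T1}}

We need one more lemma. It is a form of the approximate independence of permutation mixtures, due to Han and Niles-Weed \cite{HN}. We include a short proof along their lines.

\begin{lemma}\label{perm}
Let $p_1,\dots,p_n$ be probability vectors with positive average $\bar p$, and put
\[
\chi=\frac1n\sum_{i,j}\frac{(p_i(j)-\bar p(j))^2}{\bar p(j)} .
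\]
Draw one letter independently from each $p_i$ and shuffle the letters. The chi-square distance of the result from $\bar p^{\otimes n}$ is at most $\sum_{r\ge1}(e\chi)^r$.
\end{lemma}

\begin{proof}
Put $f_i=p_i/\bar p-1\in L^2(\bar p)$. These functions are centered, and $\sum_if_i=0$. Let $F_r$ be the average of $f_{i_1}\otimes\cdots\otimes f_{i_r}$ over distinct indices. Expanding the density into orthogonal terms shows that the chi-square distance is $\sum_{r\ge1}\binom nr\|F_r\|_2^2$.

Let $g$ be a standard complex Gaussian vector in $L^2(\bar p)$, and put $z_i=\langle g,f_i\rangle$. Let $s_r$ be the $r$th elementary symmetric function of the $z_i$. Since $F_r$ is symmetric, $r!\,\|F_r\|_2^2=\binom nr^{-2}\E|s_r|^2$.

Because $\sum z_i=0$, we have $|\prod_i(1+\zeta z_i)|^2\le\exp(|\zeta|^2\|z\|_2^2)$ for complex $\zeta$. Cauchy's estimate gives $|s_r|^2\le(e\|z\|_2^2/r)^r$. Minkowski's inequality gives $\E\|z\|_2^{2r}\le r!\,(n\chi)^r$. Finish with $\binom nr\ge(n/r)^r$.
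\end{proof}

For $n\le k$ the upper bound in Theorem \ref{T1} follows from the one in Theorem \ref{T3}. So let $n\ge k$ and $t-T\to\infty$. Then $kb_t=o(\log k)$. Also $k^{7/4}2^{-t}\to0$, because $e\log2>7/4$. Hence
\[
\gamma:=k^{3/2}2^{-t}+k^{5/2}2^{-3t/2}=o(1/\log k).
\]

Let $w_a$ be the fraction of letters of $x$ equal to $a$. Bars and $|\cdot|$ refer to $w$, as in Section \ref{s:mix}. Drop the index $t+1$ and put $z_a=Z_a/Z=\langle q,U^a\rangle$. Then $p^a(j)=q(j)U_j^a/z_a$. Let $\tilde p$ be the probability vector proportional to $q(j)\bar U_j$. We compare the orbit at time $t+1$ with the orbits of independent samples from $\bar p$, from $\tilde p$ and from $q$, in that order.

Put $J=\{j:\bar U_j<\frac12\}$ and $\delta=\max_a|z_a-1|$. Lemma \ref{reverse}(c), \eqref{jensen} and \eqref{Z} give
\begin{gather*}
\#J+\sum_j|U_j-1|^2=O_P(k^22^{-t}),\qquad\max_{a,j}U_j^a=O_P(1+k^{3/2}2^{-t/2}),\\
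|z-1|^2=O_P(2^{-t}),\qquad\delta^2=O_P(k2^{-t}).
\end{gather*}
Also $\max_jq(j)=O_P(k^{-1}\log k)$. We work on the event $\delta\le\frac12$, which holds whp.

\emph{From the chain to $\bar p$.} Put $g_j^a=U_j^a/z_a$. Given the matrices, the quantity in Lemma \ref{perm} is
\[
\chi=\sum_jq(j)\,\frac{|g_j-\bar g_j|^2}{\bar g_j} .
\]
For $j\notin J$ the fraction is at most $C(|U_j-1|^2+|z-1|^2)$. For $j\in J$ it is at most $2\max_aU_j^a$. So $\chi=O_P(\gamma\log k)=o_P(1)$. By Lemma \ref{perm}, the orbit at time $t+1$ is at distance $o(1)$ from the orbit of a sample from $\bar p$.

\emph{From $\bar p$ to $\tilde p$.} Fix $U$, and regard $\bar p=\Phi(q)$ and $\tilde p=\tilde\Phi(q)$ as maps of the open simplex. Write $\Sigma(p)=\operatorname{diag}(p)-p^{\mathsf T}p$. On vectors with sum zero, this matrix has determinant $k\prod_jp(j)$, and its inverse has quadratic form $\sum_jv_j^2/p(j)$.

Use coordinates $q(j)\propto e^{y_j}$ with $\sum y_j=0$. The map $y\mapsto q$ has derivative $\Sigma(q)$. The map $y\mapsto\bar p$ has the positive definite derivative
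\[
\sum_aw_a\Sigma(p^a)=\Sigma(\bar p)-\sum_aw_a(p^a-\bar p)^{\mathsf T}(p^a-\bar p).
\]
So $\Phi$ is injective. Relative to $\Sigma(\bar p)$, the subtracted matrix has eigenvalues in $[0,1)$ with sum $\chi$. Hence the Jacobian of $\Phi$ is at least $(1-\chi)\prod_j\bar p(j)/q(j)$. Likewise $\tilde\Phi$ is a bijection with Jacobian $\prod_j\tilde p(j)/q(j)$.

The injective map $\Psi=\tilde\Phi^{-1}\circ\Phi$ is given by
\[
\Psi(q)(j)=\frac{q(j)m_j}{\langle q,m\rangle},\qquad m_j=\sum_a\frac{w_aU_j^a}{\bar U_jz_a} .
\]
Its Jacobian is at least $(1-\chi)\prod_j(m_j/\langle q,m\rangle)$. With $m_0=\sum_aw_a/z_a\in[\frac23,2]$,
\[
m_j-m_0=\sum_aw_a\Big(\frac{U_j^a}{\bar U_j}-1\Big)\Big(\frac1{z_a}-1\Big).
\]
In absolute value this is at most $4|U_j-1|\,|z-1|$ for $j\notin J$, and at most $4\delta$ for $j\in J$. So $\sum_j|m_j-m_0|=O_P(\gamma)$ and $k|\langle q,m\rangle-m_0|=O_P(\gamma\log k)$. The Jacobian of $\Psi$ is therefore at least $1-o_P(1)$.

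Recall that $q$ is uniform and independent of $U$. On the set where the Jacobian exceeds $1-\eta$, the map $\Psi$ carries uniform measure to a measure with density at most $1/(1-\eta)$. So the law of $\Psi(q)$ given $U$ is at distance $o_P(1)$ from uniform. Applying $\tilde\Phi$, the laws of $\bar p$ and $\tilde p$ are at distance $o(1)$.

\emph{From $\tilde p$ to $q$.} We have $\bar U=R\bar u$. By convexity, $\bar\phi=\bar u-1$ obeys the bounds of Lemma \ref{reverse}(c). Thus $\|\bar\phi\|_2^2=o_P(\sqrt k)$ and $\|\bar\phi\|_4=o_P(\log k)$. Lemma \ref{onecol}, with $\eta=\frac12$ and $\rho\to\infty$, shows that a sample from $\tilde p$ is at distance $o(1)$ from $\pi$. Altogether $\bar D_{t+1}(x)\to0$.\qed

\subsection{The lower bound in Theorem \ref{T1}}

Suppose $T-l\to\infty$, which forces $n,k\to\infty$. We show that $D_l(x_0)\to1$. Along a subsequence one of the following two cases holds.

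\emph{Case 1: $\tau(n/h)-l\to\infty$.} Under $\pi$, a given letter occurs at least $m$ times with probability
\[
\prod_{i<m}\frac{n-i}{n+k-1-i}\le\Big(1+\frac{k-1}n\Big)^{-m}\le\Big(1+\frac kn\Big)^{-m(1-1/k)} .
\]
So for fixed $y>1$,
\begin{equation}\label{pimax}
\pi(\text{some letter occurs at least }yh\text{ times})\le k^{1-y(1-1/k)}\to0 .
\end{equation}
On the other hand, $l\le e\log k$ and $nb_l/h\to\infty$. By Lemma \ref{dust}, $n\max_jp_l^1(j)/h\to\infty$ in probability. Since $h\ge1$, whp some letter occurs at least $2h$ times at time $l$.

\emph{Case 2: $n\le k$ and $2^l=o(n\min(n,\sqrt k))$.} In particular $2^l=o(k^{3/2})$. Let $\Gamma$ be the fraction of pairs of coordinates that agree. For an independent sample from $p$, it has mean $\|p\|_2^2$ and variance at most $C(\|p\|_3^3/n+\|p\|_2^2/n^2)$. For $p=q_l$ or $p=q_l+d_l^1$, the conditional standard deviation is thus
\[
O_P\Big(\frac1{k\sqrt n}+\frac{2^{-3l/4}}{\sqrt n}+\frac1{n\sqrt k}+\frac{2^{-l/2}}n\Big)=o_P(2^{-l}).
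\]
The Dirichlet moments give $\|q_l\|_2^2=\frac2{k+1}+O_P(k^{-3/2})$. By Lemma \ref{second}, the numbers $a_r=\E|\langle q_r,d_r^1\rangle|$ satisfy
\[
a_0\le3/k,\qquad a_{r+1}\le\tfrac12a_r+Ck^{-3/4}2^{-r/2}.
\]
Hence $a_l=o(2^{-l})$.

So the statistic $2^l(\Gamma-\frac2{k+1})$ is $o_P(1)$ under $\pi$, while at time $l$ it equals $2^l\|d_l^1\|_2^2+o_P(1)$. Since $l=O(\log k)$ and $\|d_0^1\|_2\ge\frac12$ whp, Lemma \ref{lower2} shows that the latter is bounded away from zero in probability.\qed

\subsection{The lower bound in Theorem \ref{T3}}

Suppose $(T_*-l)/(1+k^{-1/3}\log n)\to\infty$. Since $T_*=O(\log n)$, this forces $k\to\infty$. For $n\le k$ we can use Theorem \ref{T1}, so let $n>k$.

Start from a word with $m=\lfloor n/2\rfloor$ ones followed by $m$ twos, ignoring any last coordinate. We show that its distance at time $l$ tends to $1$. Put
\[
t_1=\tau(n/h_*),\qquad t_2=\log_2(n\sqrt k),\qquad d=p_l^1-p_l^2,\qquad r=p_l^1+p_l^2 .
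\]

\emph{Case 1: $\omega:=t_2-l\ge\frac12(T_*-l)$.} For a word $y$ put $V_i=\delta_{y_i}-\delta_{y_{m+i}}$. Let $\Gamma'$ be the average of $\langle V_i,V_{i'}\rangle$ over $i<i'\le m$. Given the matrices, the $V_i$ are independent with mean $d$, and
\[
\E\langle V_1,d\rangle^2\le2\|r\|_2\|d\|_2^2,\qquad\E\langle V_1,V_2\rangle^2\le4\|r\|_2^2 .
\]
So $\Gamma'$ has conditional mean $\|d\|_2^2$ and conditional variance at most $C(s\|d\|_2^2+s^2)$, where $s=\|r\|_2/n$.

Under $\pi$ the same computation applies with $d=0$ and $r=2q_l$. It gives $n\sqrt k\,\Gamma'=O_P(1)$. At time $l$ we have $\|r\|_2=O_P(k^{-1/2}+2^{-l/2})$, so $n\sqrt k\,s=O_P(2^{\omega/2})$. Lemma \ref{lower2} and Markov's inequality give $n\sqrt k\,\|d\|_2^2\ge2^{3\omega/4}$ whp. Hence $n\sqrt k\,\Gamma'\to\infty$ in probability.

\emph{Case 2: $t_2-l<\frac12(T_*-l)$.} Now $T_*=t_1$ and $t_1-t_2\to\infty$. Increasing $l$ if necessary, we may assume that $l-t_2\to\infty$ and $t_1-l\to\infty$. From
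\[
t_1\le\tfrac e2\log(nk)\le\tfrac e2\big(t_1\log2+\tfrac12\log k\big)
\]
we get $l\le t_1\le\frac{e}{4-2e\log2}\log k<12\log k$. Also $nb_l/h_*\to\infty$ and $k^{-1/2}2^{-l}\log k=o(b_l^2)$.

By case (II) of Lemma \ref{dust}, there is a color $j_*$ with $d(j_*)=M_l+o_P(b_l)$. By case (I), $\|d_l^a\|_\infty=O_P(b_l)$ for $a=1,2$.

We next show that $q_l(j_*)$ is not unusually large. Apply Lemma \ref{reverse}(a) with $t=l$, and put $\zeta=\langle q_l,\phi^a\rangle$. Then
\[
d_l^a(j)=\frac{q_l(j)(\phi_j^a-\zeta)}{1+\zeta},\qquad\E\zeta^2\le3\cdot2^{-l}.
\]
By independence, $\sum_jq_l(j)^8(\phi_j^a)^4$ has conditional mean at most $Ck^{-8}\|\phi^a\|_4^4=O_P(k^{-4}b_l^4)$. Therefore
\[
\max_j\,kq_l(j)\,|d_l^a(j)|=O_P\big(b_l+k^{-1}2^{-l/2}\log^2k\big)=O_P(b_l).
\]
Since $d=d_l^1-d_l^2$ and $b_l/M_l$ is tight, it follows that $kq_l(j_*)=O_P(1)$. Thus $nr(j_*)=O_P(\mu)$, where $\mu=n/k+nb_l$.

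Let $N_j^1,N_j^2$ count the letter $j$ in the two halves of the word. Put
\[
\Gamma''=\max_j\frac{(N_j^1-N_j^2)^2}{N_j^1+N_j^2},\qquad\text{with }0/0=0.
\]
At time $l$ we have $N_{j_*}^1+N_{j_*}^2=O_P(\mu)$ and $N_{j_*}^1-N_{j_*}^2=md(j_*)+O_P(\sqrt\mu)$. By the definition of $h_*$,
\[
\frac{(nb_l)^2}{\mu\log k}\ge\frac{\min(nkb_l^2,\,nb_l)}{2\log k}\to\infty .
\]
So $\Gamma''/\log k\to\infty$ in probability.

The law $\pi$ is unchanged if each pair $y_i,y_{m+i}$ is swapped by an independent fair coin. This makes $N_j^1-N_j^2$ conditionally a sum of at most $N_j^1+N_j^2$ independent signs. Hoeffding's inequality gives $\pi(\Gamma''>4\log k)\le2/k$.\qed

\section{The limit profile}\label{s:profile}

\begin{proof}[Proof of Theorem \ref{T2}]
The hypotheses give $h\to\infty$, $kh/n=k^{o(1)}$ and $l=(e+o(1))\log k$. In particular $k^{7/4}2^{-l}\to0$. By \eqref{tau}, $(nb_l/h)^e\to e^{-c-3/2}$. So \eqref{brw} gives, for each $y>0$,
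\[
\P(nM_l\ge yh)\to F(y):=1-\E\exp(-Wy^{-e}e^{-c-3/2}).
\]
The function $F$ is continuous. Fix a small $\eta>0$.

\emph{Lower bound.} By Lemma \ref{dust}, $\max_jp_l^1(j)\ge M_l$ whp. Since $h\to\infty$, outside an event of vanishing probability the inequality $nM_l\ge(1+2\eta)h$ forces some letter to occur at least $(1+\eta)h$ times. By \eqref{pimax}, $\liminf D_l(x_0)\ge F(1+2\eta)$.

\emph{Upper bound.} Apply Lemma \ref{onecol} with $t=l-1$, the column $u^1$ and $\rho=(1+\eta)n/k$. Both $Z$ and $Z_1$ tend to $1$ in probability, so $\sum_jN_j\ge n$ whp under both laws. Lemma \ref{reverse}(c) gives $\|\phi\|_2^2=o_P(\sqrt k)$ and $\|\phi\|_4=O_P(kh/n)$. Hence
\[
D_l(x_0)\le\P(\mathcal B)+o(1).
\]

Let $J=\{j:U_j>\frac32\}$. On $\mathcal B$, some $j\in J$ has $N_j\ge m:=\lceil(1-\eta)h\rceil$. The conditional mean of $N_j$ is
\[
\mu_j=\rho G_jU_j=(1+\eta)nZ_1p_l^1(j).
\]
By \eqref{jensen}, $\sum_{j\in J}\mu_j^4=O_P(h^4)$. For a Poisson variable $N$ with mean $\mu\le(1-2\eta)h$,
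\[
\P(N\ge m)\le\frac{\mu^4}{(m-3)^4}\,\P(N\ge m-4)=o(\mu^4/h^4),
\]
uniformly in $\mu$. So, outside an event of vanishing probability, $\mathcal B$ implies that $\mu_j>(1-2\eta)h$ for some $j\in J$.

The set $J$ is independent of the $G_j$, and $\#J=O_P((kh/n)^4)$. Since $kh/n=k^{o(1)}$, this gives $\max_{j\in J}G_j=o_P(\log k)$. Hence $n\max_{j\in J}q_l(j)=o_P(h)$. By Lemma \ref{dust}, $n\|B_l\|_\infty=o_P(n/k)=o_P(h)$. Finally, $p_l^1=q_l+A_l+B_l$ and $\|A_l\|_\infty\le M_l$. Therefore
\[
\P(\mathcal B)\le\P\big(nM_l\ge(1-4\eta)h\big)+o(1).
\]
So $\limsup D_l(x_0)\le F(1-4\eta)$. Now let $\eta\to0$.
\end{proof}

\begin{remark}
Feng and Paguyo \cite{FP1} identify the Burnside process on parking functions of length $n$ with the process on $[n+1]^n$, taken modulo cyclic shifts of the letters. After one step the law of the word is invariant under these shifts, so the two chains have the same distances to stationarity. Their estimate $\Theta(\log n)$ for the mixing time therefore becomes $e\log n-(e+\frac32)\log\log n+O_\varepsilon(1)$.
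\end{remark}

\begin{remark}
We have not found the limit profile outside the range of Theorem \ref{T2}, nor the exact window for $t_{\rm mix}$ when $k$ diverges more slowly than $(\log n)^3$. The twisted process of \cite{DZ} is not treated here.
\end{remark}

\end{document}
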